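\documentclass[prl,onecolumn]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\hp}{\hat\psi}
\newcommand{\qs}{\psi_{\rm QS}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Quantum dark solitons in the 1D Bose gas at every coupling and their superfluid velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-dimensional Bose gas in the thermodynamic limit, at an arbitrary fixed repulsive coupling. We prove that the matrix element of the field operator between wave packets of one-hole states with $N$ and $N-1$ particles, divided by its ground-state value, converges uniformly to a moving dark-soliton profile. The phase step and the superfluid velocity are obtained exactly. The packets must be much wider than $\log N$, and this condition is sharp for gray solitons. For the equal-weight states of Sato, Kanamoto, Kaminishi and Deguchi, the phase profile found numerically at weak coupling holds at every coupling after coarse graining. In the core, however, their matrix element exceeds its coarse-grained value by a power of $N$.
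\end{abstract}
\maketitle

Ultracold atoms confined to one dimension realize the Bose gas with contact repulsion over a wide range of couplings \cite{Kinoshita}, and dark solitons have been imprinted on weakly interacting condensates \cite{Burger}. A soliton, however, solves a classical field equation. In one dimension the condensate that would justify such an equation is absent in the thermodynamic limit. One may therefore ask which features of a dark soliton are retained by exact many-body states when the system is large and the interaction is not weak.

At weak coupling, the dark solitons of the Gross-Pitaevskii (GP) equation have the same dispersion as the type-II, or one-hole, excitations of the Lieb-Liniger (LL) model \cite{LL,Takayama}. Sato, Kanamoto, Kaminishi and Deguchi superposed the one-hole states with equal weights \cite{SKKD,SKKD2}. They found numerically, for weak coupling and up to 500 particles, that the matrix element of the field between two such states is close to a GP soliton, and they read off a superfluid velocity from its phase. Narrower superpositions were studied in Refs.~\cite{KMM,SB}, and recently at arbitrary coupling in Ref.~\cite{SVC}, mainly through numerical density profiles. Kaneko, Motegi and Sato conjectured that in the mean-field limit the equal-weight density is an average over GP solitons \cite{KMS}. At arbitrary coupling, a nominal phase step has been assigned to a hole by treating it as a mobile impurity \cite{CG,SB}. It was not shown there that the Bose field exhibits this step.

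In this Letter we prove a quantum-classical correspondence for the matrix element of the field with no weak-coupling assumption. The coupling and the density are fixed and $N\to\infty$. Theorem 1 gives the soliton profile, its motion and its phase step. It follows from Theorem 2, a uniform asymptotic formula for the form factors between two one-hole states. Theorem 3 determines what survives of the result of Ref.~\cite{SKKD} for the original states.

Three remarks are in order. First, our limit differs from the mean-field limit, where the ring contains a bounded number of healing lengths. Here the matrix element decays as a power of $N$, and the soliton appears after dividing by the ground-state value. Secondly, large-volume form factors between the ground state and excited states are known \cite{Slavnov,KKMST,Koz,Shashi}, and Ref.~\cite{Koz2} remarks that the methods extend to two excited states. We borrow from these works the contour representation of the determinant, and our exponents have their familiar form. What we need in addition is the regime where the two holes approach each other, with a remainder that can be summed over the momentum transfer. Thirdly, the width of our soliton is set by the packet and diverges with $N$. We do not resolve the healing length, and we make no claim about condensation.

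We take $N$ bosons on a ring of length $L=N/n$, in units where $\hbar=1$ and the mass is $1/2$:
\begin{equation}
{\cal H}=-\sum_{j}\partial_{x_j}^2+2c\sum_{j<l}\delta(x_j-x_l),\qquad c>0 .
\end{equation}
Put $\theta(z)=2\arctan(z/c)$ and $K(z)=\theta'(z)=2c/(z^2+c^2)$. The Bethe equations $Lk_j+\sum_l\theta(k_j-k_l)=2\pi I_j$ have a unique real solution for each admissible set of quantum numbers \cite{KBI}. For $0\le p\le N$, the normalized one-hole state $|p,N\ket$ has the quantum numbers $j-(N-1)/2$, with $0\le j\le N$ and $j\neq N-p$. Its momentum is $2\pi p/L$. We define $|p',N-1\ket$ likewise on the same ring, use the phase convention of Ref.~\cite{SKKD}, and write
\begin{equation}
F(p',p)=\bra p',N-1|\hp(0)|p,N\ket,\qquad F_0=F(0,0),\qquad m=p-p',\qquad k=2\pi m/L .
\end{equation}

The results are expressed through the operator $\hat Kf(z)=\frac1{2\pi}\int_{-q}^qK(z-y)f(y)dy$, whose norm on $C[-q,q]$ is less than one. Let
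\begin{equation}
(1-\hat K)Z=1,\qquad (1-\hat K)V=z,\qquad (1-\hat K)\phi=\frac12-\frac{\theta(z+q)}{2\pi},\qquad (1-\hat K)R(\cdot,y)=\frac{K(\cdot-y)}{2\pi}.
\label{eq:int}
\end{equation}
These equations also define the functions outside $[-q,q]$. The Fermi rapidity $q$ is fixed by $\int_{-q}^qZ=2\pi n$ \cite{LL}. The rapidity $h(\ell)$ of a hole of momentum $2\pi n\ell$ is defined by $\int_{h(\ell)}^qZ=2\pi n\ell$, and we put $h_p=h(p/N)$.

As in the random-walk reading of this kernel \cite{Reich}, $\phi(z)$ is the probability that a walk with step density $K/2\pi$, started at $z$, leaves $[-q,q]$ on the left. Hence $0<\phi<1$ and $\phi(z)+\phi(-z)=1$. With $\kappa=\phi(q)$, differentiation of Eq.~(\ref{eq:int}) gives
\begin{equation}
\phi'(z)=-\kappa\,[R(z,q)+R(z,-q)]<0,
\label{eq:dphi}
\end{equation}
so that $0<\kappa<1/2$. We also set
\begin{equation}
v(h)=\frac{2V(h)}{Z(h)},\qquad a(h)=\kappa\,\frac{R(q,h)-R(-q,h)}{Z(h)},\qquad \mu=q^2+2\int_{-q}^qz\phi(z)\,dz .
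\end{equation}
Here $v$ is the group velocity of the type-II branch and $\mu$ is the chemical potential. The function $a(h)$ has the sign of $h$. Indeed, $R(z,q)-R(z,-q)$ is odd, and on $(0,q)$ it solves an integral equation with a positive source and the positive contracting kernel $[K(z-y)-K(z+y)]/2\pi$.

We now construct the soliton states. Fix $\ell\in(0,1)$, put $p_0=\lfloor\ell N\rfloor$, and choose a width $w=w_N$. Let $g_p\propto\sech[\pi^2w(p-p_0)/L]$ for $0\le p\le N-1$, with $\sum_p g_p^2=1$. The matrix element of interest is
\begin{equation}
\psi(x,t)=\sum_{p,p'=0}^{N-1}g_pg_{p'}\,\bra p',N-1|\hp(x,t)|p,N\ket .
\label{eq:psi}
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it Fix $c,n>0$ and $\ell\in(0,1)$, and evaluate $\phi,v,a$ at $h(\ell)$. There is $\tau_0>0$ with the following property. Suppose that $w/L\to0$, that $\tau:=(\log N)/w\le\tau_0$, and that $t=t_N$ is $o(w^2)$ and $o(N/\log N)$. Then, uniformly for $|y|\le L/2$,}
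\begin{equation}
\frac{e^{i\mu t}\,\psi(L/2+vt+y,\,t)}{F_0}=e^{2\pi i\phi y/L}\Big[\cos\pi\phi-i\sin\pi\phi\,\tanh\Big(\frac yw+ia\tau\Big)\Big]+o(1).
\label{eq:main}
\end{equation}

For $\log N\ll w\ll L$, the bracket is the profile of a GP dark soliton of width $w$ and phase step $2\pi\phi$, and the prefactor is the backflow around the ring. If $\ell\ne1/2$, then $a\neq0$. For $\tau$ bounded away from zero, the center then moves into the complex plane and the profile is no longer of GP form. Thus $\log N$ is the sharp scale for gray solitons.

To state the form factor asymptotics, let $\sinc z=\sin(\pi z)/\pi z$ and
\begin{equation}
\kappa_\pm=\kappa\pm\int_{h_p}^{h_{p'}}R(\pm q,y)\,dy,\qquad \alpha=\tfrac12(\kappa_+^2+\kappa_-^2).
\end{equation}
Since $k=\int_{h_p}^{h_{p'}}Z$, we have
\begin{equation}
\alpha-\kappa^2=a(h_p)k+O(k^2).
\label{eq:alpha}
\end{equation}

\noindent{\bf Theorem 2.} {\it Put $\ve=(1+|m|)/N$ and $B=1+\min(p,p',N-p,N-p')$. There are $\ve_0,C>0$, depending only on $c$ and $n$, such that for $\ve\le\ve_0$}
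\begin{equation}
\frac{F(p',p)}{F_0}=\sinc\big(\phi(h_p)-m\big)\,N^{\kappa^2-\alpha}\,e^{r},\qquad r\in\mathbb R,\qquad
|r|\le C\Big(\ve\log\frac1\ve+\frac{1+|m|}B\Big).
\label{eq:ff}
\end{equation}
{\it Moreover, $C^{-1}\le N^{\kappa^2}|F_0|\le C$ for large $N$.}

\medskip
We prove Theorem 2 in five steps. A tilde refers to the state with $N-1$ particles. All error constants depend only on $c$ and $n$.

{\it (i) Roots and shift function.} Introduce the increasing counting functions
\begin{equation}
u(z)=\frac1{2\pi}\Big[Lz+\sum_l\theta(z-k_l)\Big]+\frac{N-1}2,\qquad
\tilde u(z)=\frac1{2\pi}\Big[Lz+\sum_l\theta(z-\tilde k_l)\Big]+\frac N2 ,
\end{equation}
and define $u(\la_j)=\tilde u(\tl_j)=j$ for all $j\in\mathbb Z$. The Bethe roots are the $\la_j$ with $j\in\I=\{0,\dots,N\}\setminus\{N-p\}$ and the $\tl_j$ with $j\in\tilde\I=\{1,\dots,N\}\setminus\{N-p'\}$. The holes are $h=\la_{N-p}$ and $\tilde h=\tl_{N-p'}$.

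Put $\xi_j=h_{N-j}$. Integrating the equation for $Z$ and using Riemann sums gives
\[
L\xi_j+\sum_{l=0}^N\theta(\xi_j-\xi_l)=2\pi j-\pi N+O(1),\qquad 0\le j\le N .
\]
The $\la_j$ satisfy the same relation. At an index that maximizes $\la_j-\xi_j$, we have $\theta(\la_j-\la_l)\ge\theta(\xi_j-\xi_l)$ for all $l$, so the maximum is at most $C/N$. The minimum and the $\tl_j$ are treated in the same way. Thus $\la_j$ and $\tl_j$ equal $\xi_j+O(1/N)$. It follows that, uniformly on $\mathbb R$,
\begin{equation}
u=\frac L{2\pi}\int_0^zZ+\frac N2+O(1),\qquad u'=\frac{LZ}{2\pi}+O(1),\qquad u''=O(N),
\label{eq:u}
\end{equation}
and likewise for $\tilde u$.

Define
\[
\nu(f)=\sum_{\I}f(\la_j)-\sum_{\tilde\I}f(\tl_j)=\bar\nu(f)+f(\tilde h)-f(h),\qquad
\bar\nu(f)=f(\la_0)+\sum_{j=1}^N[f(\la_j)-f(\tl_j)] .
\]
Then $|\nu(f)|\le C\|f\|_{C^1}$, where norms are taken on a neighborhood of $[-q,q]$. The shift function
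\begin{equation}
D(z)=\tilde u(z)-u(z)=\frac12-\frac1{2\pi}\nu\big(\theta(z-\cdot)\big)
\label{eq:D}
\end{equation}
is therefore bounded, together with its derivatives. Also, $D(z)$ and $1-D(-z)$ are $O(1/(1+z))$ for $z\ge0$.

With $D_j=D(\tl_j)$ we have $u(\tl_j)=j-D_j$. Hence $\la_j-\tl_j=2\pi D(\xi_j)/(LZ(\xi_j))+O(N^{-2})$ for $1\le j\le N$, and
\begin{equation}
\nu(f)=f(-q)+\int_{-q}^qf'D+f(h_{p'})-f(h_p)+O(\|f\|_{C^2}/N).
\label{eq:nu}
\end{equation}
Inserting this into Eq.~(\ref{eq:D}) and inverting $1-\hat K$ gives, uniformly on $\mathbb R$,
\begin{equation}
D(z)=\phi(z)+\int_{h_p}^{h_{p'}}R(z,y)\,dy+O(1/N)=\phi(z)+O(\ve).
\label{eq:Dlim}
\end{equation}
Consequently,
\begin{equation}
\nu(f)=f(-q)+\int_{-q}^qf'\phi+O(\ve\|f\|_{C^2}).
\label{eq:nulim}
\end{equation}
By Eq.~(\ref{eq:D}), also $D'=\phi'+O(\ve)$. We take $\ve_0$ so small that $\kappa/2\le D\le1-\kappa/2$ near $[-q,q]$, that $D_j\le3/4$ for $j>N$, and that $1-D_j\le3/4$ for $j\le0$. In particular, $\la_{j-1}<\tl_j<\la_j$ for $0\le j\le N+1$.

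{\it (ii) An exact formula.} Let $Q(z)=\prod_\I(z-\la_j)$, define $\tilde Q$ likewise, and put
\begin{equation}
W(z)=\frac{\tilde Q(z)}{Q(z)}=\sum_\I\frac{\omega_j}{z-\la_j},\qquad
d(z)=i[W(z+ic)-W(z-ic)]=\sum_\I\omega_jK(z-\la_j).
\end{equation}
Note that $\sum\omega_j=1$. The determinant formula for the field \cite{KKS}, given as Eqs.~(6) and (7) of Ref.~\cite{SKKD}, reads in this notation
\begin{equation}
F=\pm\frac{\tilde\Delta}{\Delta}\,\frac{\det U}{\prod_\I\omega_j\,\sqrt{\det G\det\tilde G}},\qquad
\Delta=\prod_{j>l}\frac{\la_j-\la_l}{\sqrt{(\la_j-\la_l)^2+c^2}} .
\label{eq:det}
\end{equation}
Here and below, the sign $\pm$ depends only on $N$, and products run over the Bethe roots. With $\la_*$ the largest root, the matrices are
\[
G_{jl}=2\pi u'(\la_j)\delta_{jl}-K(\la_j-\la_l),\qquad
U_{jl}=-d(\la_j)\delta_{jl}+\omega_j[K(\la_j-\la_l)-K(\la_*-\la_l)],
\]
where $\la_*$ is omitted from the rows and columns of $U$.

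The $N\times N$ matrix $M_{jl}=d(\la_j)\delta_{jl}-\omega_jK(\la_j-\la_l)$ satisfies $M\omega=0$ and ${\bf 1}^TM=0$. Its adjugate is therefore $S\,\omega{\bf 1}^T$ for a scalar $S$, and $\det(M+\omega y^T)=S\,y\cdot\omega$ for every vector $y$. The choice $y_l=K(\la_*-\la_l)$ turns the last row into $(0,\dots,0,d(\la_*))$ and gives $S=\det(-U)$. The choice $y={\bf 1}$ then gives
\begin{equation}
\det(-U)={\cal D}\prod_\I d(\la_j),\qquad
{\cal D}=\det\Big(\delta_{jl}-\frac{\omega_j}{d(\la_j)}[K(\la_j-\la_l)-1]\Big).
\end{equation}

Next we use the transfer matrix eigenvalue $T$, defined by
\begin{equation}
Q(z)T(z)=e^{-iLz/2}Q(z+ic)+e^{iLz/2}Q(z-ic)=2(-1)^{N+1}|Q(z+ic)|\sin\pi u(z).
\label{eq:TQ}
\end{equation}
The last form holds for real $z$. The same identity, with the same sign, holds for $\tilde Q,\tilde T,\tilde u$. Comparing the phases of the first terms shows that $W(z+ic)=|W(z+ic)|e^{-i\pi D}$. For real $z$ we thus have
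\begin{equation}
d(z)=2|W(z+ic)|\sin\pi D(z),\qquad
\Lambda(z):=\frac{\tilde T(z)}{T(z)}=\frac{|W(z+ic)|\sin\pi\tilde u(z)}{W(z)\sin\pi u(z)} .
\label{eq:Lam}
\end{equation}
Letting $z\to\la_j$ gives $d(\la_j)=2\pi u'(\la_j)\Lambda(\la_j)\omega_j$. Equation (\ref{eq:TQ}) yields two further identities:
\[
\Delta^2\prod_\I|T(\la_j)|=c^N\prod_\I2\pi u'(\la_j),\qquad
\frac{\prod_\I|\tilde T(\la_j)|}{\prod_{\tilde\I}|T(\tl_j)|}=e^{\nu(\log(2\sin\pi D))}.
\]
The first comes from differentiating at the roots, and has a tilde analogue with $c^{N-1}$. The second comes from evaluating each equation at the roots of the other state. Put ${\cal G}=\det G/\prod_\I2\pi u'(\la_j)$. Substitution into Eq.~(\ref{eq:det}) gives
\begin{equation}
F^2=\frac{{\cal D}^2}{c\,{\cal G}\tilde{\cal G}}\,\exp\nu\big(\log|2\Lambda\sin\pi D|\big),\qquad
{\rm sgn}\,F=\pm\,{\rm sgn}\Big({\cal D}\prod_\I\Lambda(\la_j)\Big).
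\label{eq:exact}
\end{equation}

{\it (iii) The regular factors.} By step (i), the terms of the Fredholm expansion of ${\cal G}$ are Riemann sums. With Hadamard's bound, ${\cal G}$ and $\tilde{\cal G}$ equal $\det(1-\hat K)+O(1/N)$, and $\det(1-\hat K)>0$. By Eq.~(\ref{eq:nulim}), $\nu(\log(2\sin\pi D))$ is a constant plus $O(\ve)$.

The same equation shows that $W(\zeta)=\exp[-\nu(\log(\zeta-\cdot))]$ is within $O(\ve)$ of a fixed nonvanishing function on compact sets off $[-q,q]$. Hence $d$ is within $O(\ve)$ of a fixed analytic function for $|{\rm Im}\,z|\le c/2$, and that function is positive on $[-q,q]$ by Eq.~(\ref{eq:Lam}). Choose a thin contour $\Gamma$ around $[-q,q]$ that neither meets nor encloses its zeros. By the residue theorem, applied to each term of the Fredholm expansion, ${\cal D}$ is the determinant on $\Gamma$ of the identity minus the kernel $W(\zeta)[K(\zeta-\zeta')-1]/(2\pi i\,d(\zeta))$. Therefore ${\cal D}={\cal D}_\infty+O(\ve)$ with a constant ${\cal D}_\infty$.

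To see that ${\cal D}_\infty>0$, take $p=p'=0$. The roots then interlace, so all $\omega_j>0$. The matrix $\Pi_{jl}=K(\la_j-\la_l)\omega_l/d(\la_j)$ is stochastic. Since $K$ is positive definite, its eigenvalues are $1=\rho_1\ge\rho_2\ge\dots\ge0$. Let $K_*>0$ be a lower bound for $K(\la_j-\la_l)$, independent of $N$, so that $K_*\le d(\la_j)\le2/c$. Then $\Pi_{jl}\ge cK_*\omega_l/2$, which gives $\rho_2\le1-cK_*/2$. Also ${\rm Tr}\,\Pi\le2/(cK_*)$. The rank-one determinant formula gives
\[
{\cal D}=\frac{\prod_{i\ge2}(1-\rho_i)}{\sum_j\omega_jd(\la_j)},
\]
and this is bounded below by a positive constant.

{\it (iv) The holes.} The function $T$ is entire of exponential type. Off the real axis the two terms in Eq.~(\ref{eq:TQ}) have different moduli, so the zeros of $T$ are exactly the $\la_j$ with $j\notin\I$, and they are simple. The same holds for $\tilde T$. Since $\Lambda\to1$ as $z\to\pm i\infty$, Hadamard's factorization gives
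\begin{equation}
\Lambda(z)=\frac{z-\tilde h}{z-h}\,Y(z),\qquad Y=Y_+Y_-,\qquad
Y_+=\prod_{j>N}\frac{\tl_j-z}{\la_j-z},\qquad Y_-=\prod_{j\le0}\frac{z-\tl_j}{z-\la_{j-1}} .
\label{eq:had}
\end{equation}
The products converge absolutely by the decay of $D(z)$ and $1-D(-z)$, and $Y>0$ on $[\la_0,\la_N]$. Hence
\[
\nu(\log|\Lambda|)=\bar\nu(\log Y)+\log\frac{Y(\tilde h)}{Y(h)}+\log\Big|\frac{W(h)}{W(\tilde h)}\Big| .
\]
Comparing Eqs.~(\ref{eq:Lam}) and (\ref{eq:had}) at $z\to h$ and $z\to\tilde h$ gives
\[
\Big|\frac{W(h)}{W(\tilde h)}\Big|=\frac{Y(\tilde h)}{Y(h)}\,\Big|\frac{W(h+ic)}{W(\tilde h+ic)}\Big|\,
\frac{\sin\pi D(h)\,\sin\pi D(\tilde h)}{\pi^2u'(h)\tilde u'(\tilde h)(\tilde h-h)^2}.
\]
Now $u(\tilde h)-u(h)=m-D(\tilde h)$, $\tilde h-h=O(\ve)$ and $|m-\phi(h_p)|\ge\kappa$. Together with step (iii), we obtain
\begin{equation}
F^2={\cal C}\,e^{\bar\nu(\log Y)}\Big(\frac{Y(\tilde h)}{Y(h)}\Big)^2\sinc^2\big(\phi(h_p)-m\big)\,(1+O(\ve))
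\label{eq:F2}
\end{equation}
with a constant ${\cal C}>0$. Term-by-term differentiation gives $(\log Y_+)'(z)=O(N/(N+1-u(z)))$ on $[\la_0,\la_N]$, and similarly for $Y_-$. Therefore
\begin{equation}
\log[Y(\tilde h)/Y(h)]=O((1+|m|)/B).
\label{eq:Yr}
\end{equation}

The factor $\Lambda(\la_j)$ is negative exactly when $\la_j$ lies between $h$ and $\tilde h$. There are $m-1$ such roots if $m\ge1$, and $|m|$ if $m\le0$. By Eq.~(\ref{eq:exact}), $F/F_0$ has the sign of $\sinc(\phi(h_p)-m)$.

{\it (v) The Fermi edges.} With $X=u^{-1}$, we have exactly
\begin{equation}
\bar\nu(\log Y_+)=\log Y_+(\la_0)-\sum_{1\le i\le N<j}J_{ij},\qquad
J_{ij}=\int_{i-D_i}^{i}\!ds\int_{j-D_j}^{j}\!ds'\,\frac{X'(s)X'(s')}{(X(s)-X(s'))^2}.
\end{equation}
A superscript $0$ will denote the case $p=p'=0$. By Eq.~(\ref{eq:u}), $X'$ is of exact order $1/N$, while $X''/X'=O(1/N)$ and $X'/(X^0)'=1+O(1/N)$. By Eq.~(\ref{eq:Dlim}), $D_j-D_j^0=O(\ve)$ and $D_j=\kappa_++O((1+|j-N|)/N)$. On the domain of integration $s'-s\ge(j-i)/4$. Writing $l=j-i$, we conclude that
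\begin{equation}
J_{ij}-J^0_{ij}=O\Big(\frac\ve{l^2}\Big),\qquad
J_{ij}=\frac{\kappa_+^2}{l^2}+O\Big(\frac1{l^3}+\frac1{Nl}\Big).
\label{eq:J}
\end{equation}

By the first estimate, the terms with $j>2N$ contribute $O(\ve)$ to $\sum(J_{ij}-J^0_{ij})$. At most $l$ pairs have a given value of $l$. Using the better of the two estimates for each pair gives
\[
\sum_{1\le i\le N<j\le2N}\Big|J_{ij}-J_{ij}^0-\frac{\kappa_+^2-\kappa^2}{l^2}\Big|
\le C\sum_{l=1}^{2N}\min\Big(\frac\ve l,\ \frac1{l^2}+\frac1N\Big)=O\Big(\ve\log\frac1\ve\Big).
\]
The sum of $l^{-2}$ over these pairs is $\log N+O(1)$. The $j$th term of $\log Y_+(\la_0)$ is $-\int_{j-D_j}^jX'(s)\,ds/(X(s)-X(0))$. It is $O(N/j^2)$, and it differs from its ground-state value by $O(\ve/j)$. These differences also sum to $O(\ve\log(1/\ve))$.

The left edge is the mirror image: we pair $\tl_i$ with $\la_{i-1}$, which replaces $D$ by $1-D$ and $\kappa_+$ by $\kappa_-$. Altogether,
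\begin{equation}
\bar\nu(\log Y)-\bar\nu^0(\log Y^0)=-2(\alpha-\kappa^2)\log N+O(\ve\log(1/\ve)),\qquad
\bar\nu^0(\log Y^0)=-2\kappa^2\log N+O(1).
\label{eq:edge}
\end{equation}

It remains to evaluate the other factors of Eq.~(\ref{eq:F2}) for $F_0$, where $h=\la_N$ and $\tilde h=\tl_N$. The ratio of the values of $Y_-$ is $1+O(1/N)$. The ratio for $Y_+$ is $\exp\sum_{l\ge1}J^0_{N,N+l}$, with
\[
J^0_{N,N+l}=\log\frac{l^2}{l^2-\kappa^2}+O\Big(\min\Big(\frac1{Nl},\frac1{l^2}\Big)\Big).
\]
By Euler's product, this ratio is $(1+O(N^{-1}\log N))/\sinc\kappa$. It cancels the sinc factor in Eq.~(\ref{eq:F2}), so that $F_0^2={\cal C}e^{\bar\nu^0(\log Y^0)}(1+O(N^{-1}\log N))$. Equations (\ref{eq:F2}), (\ref{eq:Yr}) and (\ref{eq:edge}) now prove Theorem 2. $\square$

\medskip
We turn to the proof of Theorem 1, in which constants may also depend on $\ell$. Put $\eta=\pi^2w/L$, $\sigma=\eta(p-p_0)$ and $s=\eta m=\pi kw/2$. Then $\eta\to0$, $w\to\infty$, and
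\[
g_p=(\eta/2)^{1/2}(1+O(\eta))\sech\sigma,\qquad g_pg_{p'}\le C\eta\,e^{-(|\sigma|+|s|)/2}.
\]
Let $\ve_1=\min(\ve_0,\ell,1-\ell)/3$. Since $|F|\le\sqrt n$ and $|F_0|\ge N^{-1/4}/C$, the terms of Eq.~(\ref{eq:psi}) in which $p$ or $p'$ is farther than $\ve_1N$ from $p_0$ contribute $O(N^{9/4}e^{-\pi^2n\ve_1w})$ to $\psi/F_0$. This tends to zero if $\tau_0$ is small.

For the remaining terms, Theorem 2 applies with $r=O(\ve^{1/2})$. Equation (\ref{eq:alpha}) gives $|\alpha-\kappa^2|\log N\le C\tau|s|$ and
\[
(\alpha-\kappa^2)\log N=2a\tau s/\pi+O\big(|s|(1+|\sigma|+|s|)/w\big).
\]
By Eqs.~(\ref{eq:nu}) and (\ref{eq:Dlim}), the energy difference of the two states is
\[
\nu(z^2)=\mu+2\int_{h_p}^{h_{p'}}V+O(1/N)=\mu+vk+O\big(|s|(1+|\sigma|+|s|)/w^2+1/N\big).
\]
For small $\tau_0$, the $(p,p')$ term of $e^{i\mu t}\psi/F_0$ therefore equals $g_pg_{p'}\sinc(\phi(h_p)-m)\,e^{ik(x-vt)-2a\tau s/\pi}$, up to an error of at most
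\[
\frac{C\eta\,e^{-(|\sigma|+|s|)/4}}{1+|m|}\Big[\ve^{1/2}+\frac{|s|}w+\frac{|st|}{w^2}+\frac{|t|}N\Big].
\]
These errors sum to $O(w^{-1/2}+|t|/w^2+|t|N^{-1}\log N)=o(1)$.

We next expand $\sinc(\phi(h_p)-m)$ about $p/N=\ell$. The linear term is a multiple of $\sigma/w$ with coefficient $O(1/(1+|m|))$, and the remainder is $O((\sigma^2/w^2+1/N)/(1+|m|))$. The remainders contribute $O((w^{-2}+N^{-1})\log N)=o(1)$. After this expansion we may extend the sums to $\mathbb Z^2$, at a cost $o(1)$ as above. The weight $g_pg_{p-m}$ is symmetric about $\sigma=s/2$, so the linear terms contribute $O(1/w)$. Finally,
\[
\sum_pg_pg_{p-m}=\frac s{\sinh s}+O(\eta e^{-|s|/2}),
\]
and this error contributes $O(\eta\log(1/\eta))$. Hence, uniformly in $x$,
\begin{equation}
\frac{e^{i\mu t}\psi(x,t)}{F_0}=\sum_{m\in\mathbb Z}e^{ik(x-vt)}\,\sinc(\phi-m)\,\frac s{\sinh s}\,e^{-ak\log N}+o(1).
\end{equation}

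The numbers $\sinc(\phi-m)$ are the Fourier coefficients of the $L$-periodic function $\Phi$ that equals $e^{2\pi i\phi x/L}$ for $|x|<L/2$. For $|a|\tau_0<\pi/2$, the last two factors form the Fourier transform of $(2w)^{-1}\sech^2(x/w+ia\tau)$. The sum is therefore the convolution of this kernel with $\Phi$. For $|y|<L$ we have
\[
\Phi(L/2+y)=e^{2\pi i\phi y/L}(\cos\pi\phi-i\sin\pi\phi\ {\rm sgn}\,y).
\]
The convolution replaces ${\rm sgn}\,y$ by $\tanh(y/w+ia\tau)$, with an error $O(w/L)$. This proves Theorem 1. $\square$

\medskip
Let us now return to the equal-weight states of Ref.~\cite{SKKD}, whose matrix element is
\begin{equation}
\qs(x)=\frac1{\sqrt{N(N-1)}}\sum_{p=0}^{N-1}\sum_{p'=0}^{N-2}e^{ikx}F(p',p)=F_0\sum_mb_me^{2\pi imx/L}.
\end{equation}

\noindent{\bf Theorem 3.} {\it Fix $c,n>0$ and let $N\to\infty$.

(a) Each $b_m$ converges to the $m$th Fourier coefficient of
\begin{equation}
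e^{i\pi y}A(y),\qquad A(y)=\int_0^1\cos\big[(2\phi(h(\ell))-1)\pi y\big]\,d\ell>0,\qquad y=x/L\in(-\tfrac12,\tfrac12).
\label{eq:A}
\end{equation}

(b) There is $\beta>0$ such that, for every $\beta'>0$ and all large $N$, the maximum of $|\qs(x)/F_0|$ over $|x-L/2|\le N^{\beta'}$ is at least $N^\beta$.}

\medskip
For (a), fix $m$. In Eq.~(\ref{eq:ff}), $r$ is bounded for all $p$ and tends to zero when $p/N\to\ell\in(0,1)$, while $N^{\kappa^2-\alpha}\to1$ uniformly. By bounded convergence, $b_m\to\int_0^1\sinc(\phi(h(\ell))-m)\,d\ell$. This is the $m$th Fourier coefficient of $\int_0^1e^{2\pi i\phi(h(\ell))y}d\ell$. The symmetry $\phi(h(1-\ell))=1-\phi(h(\ell))$ gives Eq.~(\ref{eq:A}). The integrand of $A$ is positive because $0<\phi<1$.

For (b), take $\ell>1/2$, so that $a(h(\ell))<0$. By Eq.~(\ref{eq:alpha}), there are $\beta>0$ and a closed interval $\mathcal J\subset(0,\ve_0)$ such that $\kappa^2-\alpha\ge2\beta$ whenever $m/N\in\mathcal J$ and $p/N$ is near $\ell$. By Theorem 2, all terms of such a $b_m$ have the sign $(-1)^{m-1}$. Hence $(-1)^{m-1}b_m\ge N^{2\beta-1}/C$ for $m/N\in\mathcal J$. Let $\chi\ge0$ be a nonzero smooth function supported in $\mathcal J$. Then
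\[
\frac{N^{2\beta}}C\le\Big|\sum_m(-1)^m\chi(m/N)b_m\Big|=\Big|\int_{-L/2}^{L/2}\frac{\qs(L/2+x)}{F_0}\,\chi_N(x)\,dx\Big|,\qquad
\chi_N(x)=\frac1L\sum_m\chi(m/N)e^{-ikx}.
\]
Summation by parts gives $|\chi_N(x)|\le C_j(1+|x|)^{-j}$ on $[-L/2,L/2]$ for every $j$. Since $|\qs/F_0|\le CN^{5/4}$, the region $|x|>N^{\beta'}$ is negligible, and (b) follows. $\square$

\medskip
By part (a), the coarse-grained phase is $\pi x/L$, with a jump of $-\pi$ at $x=L/2$. This is the profile fitted in Ref.~\cite{SKKD} for small $c$, and it holds for all $c$. The amplitude is an average over solitons, in the spirit of the density conjecture of Ref.~\cite{KMS}. Part (b) shows that at fixed coupling $\qs/F_0$ is unbounded, so it cannot approach a dark soliton uniformly. Restricting the weights, as in Theorem 1, removes this obstruction.

We finally obtain the superfluid velocity, defined as twice the slope of the limiting phase outside the core. By Eq.~(\ref{eq:main}) it equals $4\pi\phi/L$. Differentiating the equation for $V$ and using Eq.~(\ref{eq:dphi}) gives $V'=Z+V(q)\phi'/\kappa$. Thus $V(z)-V(q)\phi(z)/\kappa+\int_z^qZ$ is constant. It vanishes at $z=q$, and its value at $z=0$ then gives $V(q)=2\pi n\kappa$. For a soliton of momentum $P=2\pi n\ell$, we conclude that
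\begin{equation}
v_s=\frac{4\pi\phi}L=\frac{2P+Zv}{N},
\label{eq:vs}
\end{equation}
where $\phi$, $Z$ and $v$ are evaluated at $h(\ell)$. This has the form of the backflow relation of Ref.~\cite{SB}, with $Z$ in the role of the number of missing atoms. The nominal phase step of that relation is here the step of an actual matrix element of the field. For $\ell=1/2$, and for the coarse-grained equal-weight states, $v_s=2\pi/L$ at every coupling.

The classical values are recovered if $c/n\to0$ after $N\to\infty$. In that limit $q/c\to\infty$, and $cZ(z)/q$ tends to $\sqrt{1-z^2/q^2}$ \cite{Hutson}. The walk that defines $\phi$ is a Cauchy process sampled at time intervals $c$. That process leaves $[-q,q]$ by a jump, and does so on the left with probability $\arccos(z/q)/\pi$ \cite{BGR}. By right continuity, the sampled walk has the same exit law in the limit. For $h=q\cos\vartheta$ we thus have
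\begin{equation}
2\pi\phi\to2\vartheta,\qquad P/n\to2\vartheta-\sin2\vartheta,
\end{equation}
which are the phase step and the momentum of the GP dark soliton \cite{Takayama}. In the same limit,
\begin{equation}
A(y)\to\frac2\pi\int_0^\pi\sin^2\vartheta\,\cos[(2\vartheta-\pi)y]\,d\vartheta=\frac{\sin\pi y}{\pi y(1-y^2)} .
\end{equation}
The coarse-grained amplitude of the equal-weight states therefore falls from $1$ to $8/3\pi$ as the core is approached, whereas a single GP soliton on a long ring has a flat background.

Our estimates are not uniform as $c\to0$. The joint limit in which the core has the healing length as its width while $N\sqrt{c/n}\to\infty$ is not treated here.

In conclusion, at every repulsive coupling the normalized matrix element of the field between one-hole wave packets converges uniformly to the dark-soliton profile (\ref{eq:main}) in the thermodynamic limit. Its phase step is $2\pi\phi$, its superfluid velocity is given by Eq.~(\ref{eq:vs}), and for gray solitons the GP shape requires a width much larger than $\log N$. The equal-weight states keep the phase profile of a black soliton after coarse graining, but their core is not that of a soliton.

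\end{document}
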